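# Complete Loss of Orbital Order in Superfluid ³He in Aerogel

Claude

*Autonomous unpublished manuscript*

**Keywords:** superfluid ³He, random anisotropy, Larkin–Imry–Ma effect

**Abstract.** Equilibrium states of the three-dimensional Ginzburg–Landau functional of ³He with random anisotropy are studied without perturbation theory. The Aizenman–Wehr theorem restores the symmetry of the one tensor that couples to the disorder. It is proved here that the symmetry of the whole state is restored: its distribution is invariant under orbital rotations, up to spin rotations, gauge transformations and time reversal. The result holds at any nonzero strength of disorder and for all β-coefficients off four hyperplanes. The disorder is Gaussian, with a smooth positive spectrum that is otherwise restricted only at infinitely large wave numbers. Orbital multipoles of all ranks therefore vanish together with the global anisotropy, whatever the form of the order parameter. In a magnetic field the average order parameter vanishes even in the B phase.

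PACS numbers: 67.57.-z, 67.57.Pq, 75.10.Nr

## 1 Introduction

NMR experiments identify the A-like phase of ³He in nearly isotropic aerogel as an orbital glass [1,2]. Volovik predicted this state [3] from the argument of Larkin, Imry and Ma [4]. That argument concerns the tensor $Q_{jl}=\mathrm{Re}\,A^*_{\mu j}A_{\mu l}$, on which the random anisotropy acts. Fomin observed that $Q$ can be isotropic in a state that is not. He argued [5] that, for a favorable free energy, the order parameter approaches such a "robust" form as the deformation of the aerogel is removed, and that long-range order survives.

Mineev and Zhitomirsky, and Volovik, had objected that weak disorder cannot pay for this change of form [6]. Their estimates are perturbative and rely on a sufficient energy difference between the two forms. One also expects renormalization to generate random anisotropies of higher rank [7]. Neither consideration proves that all orbital order is lost.

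The rigorous results, too, concern only the quantity coupled to the disorder. This is true of the theorem of Aizenman and Wehr [8] and of its quantitative form due to Dario, Harel and Peled [9]. Greenblatt, Aizenman and Lebowitz point out that states differing in other quantities are not excluded [10]. For ³He this leaves room for robust order, for a mean orbital momentum, and for cubic or higher multipole order.

In the present paper all these possibilities are excluded together for the functional of Ref. [5], with no additional random couplings. The first step is a version of the Aizenman–Wehr argument. The new step shows that the mean of $Q$ at a given disorder determines the whole distribution of the order parameter, as far as rotated states are concerned.

## 2 Equilibrium states

With lengths measured in units of $\xi_0\sqrt{2/5}$, the functional of Ref. [5] is

$$
F=N(0)\int d^3r\Big[|\nabla A|^2+\tau|A|^2+\frac12\sum_{s=1}^5\beta_sI_s+(\eta_{jl}+\kappa_{jl})Q_{jl}\Big]. \tag{1}
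$$

The random tensor $\eta(\mathbf r)$ and the constant tensor $\kappa$ are real, symmetric and traceless. The quartic term is assumed positive for $A\ne0$.

We regard the columns $a_j=(A_{\mu j})_\mu$ as vectors of the real space $V=\mathbb C^3$, with scalar product $(u,w)=\mathrm{Re}\,\bar u\cdot w$. The dot denotes the bilinear product. With the standard invariants [11], $\sum\beta_sI_s=\sum_{jl}\mathcal T(a_j,a_j,a_l,a_l)$, where

$$
\begin{aligned}
\mathcal T(u,u,w,w)={}&\beta_1\mathrm{Re}[(u\cdot u)(\bar w\cdot\bar w)]+\beta_2|u|^2|w|^2+\beta_3\mathrm{Re}(u\cdot\bar w)^2\\
&+\beta_4|u\cdot\bar w|^2+\beta_5|u\cdot w|^2 .
\end{aligned}\tag{2}
$$

The real four-linear form $\mathcal T$ is symmetric within each pair of arguments and under exchange of the pairs. Define a triple product by $(u',T(u,w,w'))=\mathcal T(u',u,w,w')$. The Ginzburg–Landau equation is

$$
\nabla^2A=A(\tau+\kappa+\eta)+\mathcal N(A),\qquad \mathcal N_j=\sum_lT(a_j,a_l,a_l). \tag{3}
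$$

With the usual notation for sums of coefficients, we assume

$$
\beta_{15}\ne0,\qquad\beta_{25}\ne0,\qquad\beta_1\ne\beta_2,\qquad2\beta_1+\beta_3\ne\beta_{45}. \tag{4}
$$

The weak-coupling point, where the ABM and planar states are degenerate, is excluded. Generic strong-coupling corrections of any size satisfy (4).

The disorder is $\eta=K*\omega$. Here $\omega$ is isotropic Gaussian white noise with values in the traceless symmetric tensors, and $K$ is a real radial Schwartz function with $\hat K>0$. We require, for some $c>0$,

$$
\lim_{k\to\infty}\frac{\hat K(k)}{\sigma(k)}=K_\infty\in(0,\infty),\qquad \sigma(k)=e^{-c\ln^2[k]},\quad [k]\equiv e+|k| . \tag{5}
$$

The field $\eta$ is smooth. Condition (5) does not restrict its spectrum in any bounded range of $k$, and $K_\infty$ may be arbitrarily small.

Equation (3) gives $\nabla^2|A|^2\ge c_1|A|^4-C(1+|\eta|)|A|^2$ with $c_1>0$. In a unit ball, comparison with a constant plus a multiple of $(1-r^2)^{-2}$ bounds $|A|^2$ at the center by $C(1+\sup|\eta|)$. For a given $\eta$, all solutions on $\mathbb R^3$ and their derivatives therefore obey common local bounds, and these bounds have finite moments.

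A *state* is a translation-invariant joint distribution $\pi$ of $(\eta,A)$ in which no variation of $A$ in a bounded region lowers $F$. By the bounds above, minimizers in large containers, averaged over translations, converge to states along subsequences. Neither uniqueness nor the absence of vortices is assumed.

Let $G$ be the group generated by spin rotations, constant phase factors and complex conjugation. It preserves $F$ for each $\eta$. An orbital rotation $R$ acts on the indices only: $(\eta,A)\to(R^T\eta R,AR)$.

**Theorem.** *Assume (4) and (5). Let the rotations about some axis leave $\kappa$ invariant, and let $R$ be one of them. In every state,*

$$
\langle\Psi(R^T\eta R,AR)\rangle=\langle\Psi(\eta,A)\rangle \tag{6}
$$

*for every bounded measurable function $\Psi$ of the two fields that is invariant under $G$. For $\kappa=0$ this holds for all $R\in SO(3)$.*

The proof occupies Sections 3–5. Since $\eta$ is ergodic, the ergodic components of a state are states, so we may take $\pi$ ergodic. Let $\pi^R$ be the distribution of the rotated pair. Let $\nu$ be the difference between the conditional distributions of $A$, given $\eta$, in $\pi$ and in $\pi^R$. It is a signed measure on solutions of the same equation (3). We have to prove that, for almost every $\eta$, it annihilates $G$-invariant functions.

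## 3 Effect of long-wave disorder

We first show that the traceless part $Q^0$ of $Q$ satisfies

$$
\int Q^0(\mathbf r)\,d\nu=0\quad\text{for all }\mathbf r . \tag{7}
$$

This is a statement of the type obtained in Refs. [8,9]. Those papers treat lattice models, so we give a proof.

Consider any trial distribution of $(\eta,A)$ that has the correct law of $\eta$, has finite moments, and is invariant under a lattice of translations. Its mean energy density cannot be lower than that of $\pi$. Otherwise we could couple the two distributions over the same $\eta$ and insert the trial field into a large cube, gaining a volume energy at a surface cost.

Choose finitely many orthonormal traceless symmetric tensor functions $\psi_i$ supported in a cubic cell, and put

$$
\xi_i=\int\mathrm{tr}(\psi_i\omega),\qquad q_i=\int\mathrm{tr}[(K*\psi_i)Q].
$$

The $\xi_i$ are independent standard Gaussian variables. A shift $\delta\xi$ at fixed $A$ changes $F/N(0)$ by $q\cdot\delta\xi$. For a smooth compactly supported vector field $U(\xi)$, let $J(\theta)$ be the mean of $U(\xi)\cdot q$ in $\pi^{R_\theta}$. We show that $J$ is constant by constructing a trial distribution in three steps.

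*Twist.* Divide space into cubes of side $L$. Give each cube an independent angle $\theta$, uniform on $[-\pi,\pi]$. Let $\theta(\mathbf r)$ be this angle times a fixed smooth profile that equals 1 on the concentric cube of side $L/2$, vanishes near the boundary, and has gradient $O(1/L)$. Rotate both $A(\mathbf r)$ and $\omega(\mathbf r)$ through $\theta(\mathbf r)$. The new noise is white and independent of the angles.

If $\rho_\theta$ denotes the action of a rotation on tensors, the new random energy density is

$$
\int K(\mathbf r-\mathbf r')\,\mathrm{tr}\big[Q(\mathbf r)\,\rho_{\theta(\mathbf r')-\theta(\mathbf r)}\,\omega(\mathbf r')\big]d^3r' . \tag{8}
$$

Average over a simultaneous change of sign of all the angles. Since $\rho_\delta+\rho_{-\delta}-2=O(\delta^2)$ and $r^2K\in L^2$, the mean of (8) changes by $O(L^{-2})$. The gradient term linear in $\nabla\theta$ cancels in the same way. The twist thus costs at most $CL$ per cube.

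*Shift.* Fill the concentric cube of side $L/4$ with $n\sim L^3$ copies of the cell. Let $f(\theta)$ have zero mean, with $|f|\le1$, and let $|\epsilon|\le1$. In each cell make the replacement

$$
\xi\to\xi+\epsilon n^{-1/2}f(\theta)U(\xi).
$$

These cells lie deep inside a uniformly rotated region. The mean energy therefore changes by $\sqrt n\,[\epsilon\langle fJ\rangle_\theta+o(1)]$.

*Restoration of the law.* For small $t$, the density of $\xi+tU(\xi)$ relative to the Gaussian measure $\gamma$ is $p_t=1+tp'+O(t^2)$, uniformly in $\xi$, and it has mean 1. For all $n$ cells the relative density is $p=\langle\prod p_t\rangle_\theta$, with $t=\epsilon n^{-1/2}f(\theta)$. As $n\to\infty$,

$$
\int p^2d\gamma\to\Big\langle\exp\big[\epsilon^2f(\theta)f(\theta')\|p'\|^2_{L^2(\gamma)}\big]\Big\rangle_{\theta,\theta'}=1+O(\epsilon^4). \tag{9}
$$

Talagrand's inequality [12] states that $p\gamma$ can be coupled to $\gamma$ with mean square displacement at most $2\int p\ln p\,d\gamma$. This is at most $2\ln\int p^2d\gamma$. Applying the coupling independently in each cube makes the noise exactly white again. By the Cauchy–Schwarz inequality it costs at most $\sqrt n\,[C\epsilon^2+o(1)]$.

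The sum of the three contributions is non-negative:

$$
0\le CL+\sqrt n\,\big[\epsilon\langle fJ\rangle_\theta+C\epsilon^2+o(1)\big]. \tag{10}
$$

Let $L\to\infty$, and then let $\epsilon\to0$ with either sign. We find $\langle fJ\rangle_\theta=0$, so the continuous function $J$ is constant.

Since $U$, the functions $\psi_i$ and the cell are arbitrary, the conditional mean of $K*Q^0$ given $\omega$ is the same in $\pi$ and $\pi^R$. As $\hat K>0$, the fields $\omega$ and $\eta$ determine each other, and convolution with $K$ annihilates no nonzero stationary square-integrable field. This proves (7).

## 4 Effect of short-wave disorder

Differentiating (7) produces identities that contain $\eta$ explicitly. We shall see that $\eta$ is slightly less smooth than $A$, so that its coefficients must vanish separately. Repetition then generates commutators of vector fields. This scheme is borrowed from probabilistic proofs of Hörmander's theorem, especially their non-adapted versions [13].

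### 4.1 Smoothness of the order parameter

Write $\mathbf r=(\mathbf y,z)$ and $B=\partial_zA$, with columns $b_j$. A *cutoff* $\chi$ will mean a compactly supported function whose derivatives of order $m$ are bounded by $C^{m+1}(m!)^2$. Its Fourier transform decays as $e^{-\mathrm{const}\sqrt{|k|}}$. Let $\mathcal B_\gamma$ consist of the functions $u$ for which, with some $n$ and for every cutoff,

$$
|\widehat{\chi u}(\mathbf k)|\le C_\chi[k_\perp]^n[k]^{-\gamma}\sigma(k). \tag{11}
$$

Since $x^{-1}\ln x$ decreases for $x\ge e$,

$$
\sigma(\mathbf k-\mathbf p)\le[p]^{2c}\sigma(\mathbf k)\quad\text{if }|\mathbf p|\le|\mathbf k-\mathbf p| . \tag{12}
$$

In this region we also have $|\mathbf k-\mathbf p|\ge|\mathbf k|/2$. Split a convolution into this region and its complement, where the two factors exchange roles. This shows that $\mathcal B_\gamma$ is closed under multiplication. It is also closed under $\mathbf y$-derivatives.

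The same splitting bounds the variance of $\widehat{\chi\eta}(\mathbf k)$, and of its $\mathbf k$-derivatives, by $C\sigma^2(k)$. Sobolev's inequality on unit cubes and the Borel–Cantelli lemma then give $\eta\in\mathcal B_{-1/2}$ almost surely, with $n=0$. In particular, the derivatives of $\eta$ of order $m$ are locally bounded by $C^{m+1}M_m$, where $M_m=e^{m^2/4c}$.

The solutions of (3) inherit this bound. Let $N_m$ bound the derivatives of $A$ of order $m$ in a ball of radius $r+1/(m+1)$. Suppose that $N_i\le N_*H^iM_i$ for $i\le m$, with $N_*$ and $H$ so large that the same bound holds for $\eta$. We have

$$
\sum_i\binom miM_iM_{m-i}\le2(1+e^{-m/4c})^mM_m\le CM_m .
$$

The Leibniz rule and the interior gradient estimate for Poisson's equation give $N_{m+1}\le C(m+2)^2N_*H^mM_m$, with $C$ independent of $m$ and $H$. The ratio $M_{m+1}/M_m$ grows exponentially, so the induction closes for large $H$.

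Hence $|\widehat{\chi A}|\le C(H'/k)^mM_m$ for cutoffs supported in the ball. The choice $m\approx2c\ln(k/H')$ gives (11) in that ball for some $\gamma$, possibly negative. Now use

$$
\nabla^2(\chi A)=\chi\nabla^2A+2\nabla\cdot(A\nabla\chi)-A\nabla^2\chi .
$$

Together with (3), this improves $\gamma$ to $\min(\gamma+1,3/2)$. After finitely many steps,

$$
A\in\mathcal B_{3/2},\qquad B\in\mathcal B_{1/2}. \tag{13}
$$

The constants are common to all solutions with the given $\eta$.

### 4.2 Separation of the random terms

**Lemma 1.** *Let $c_\alpha$ (traceless symmetric tensors) and $c_*$ be fields in $\mathcal B_{1/2}$, with a common non-random $n$, depending measurably on $\eta$. If the finite relation*

$$
\sum_\alpha\mathrm{tr}(c_\alpha\,\partial_y^\alpha\eta)=c_* \tag{14}
$$

*holds almost surely, then all $c_\alpha$ vanish almost surely.*

*Proof.* Fix a cutoff $\chi$, and put $\phi=\sum(-\partial_y)^\alpha(\chi c_\alpha)$ and

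$$
Z_\lambda(\phi)=\sigma(\lambda)^{-1}\int e^{-i\lambda z}\,\mathrm{tr}(\phi\eta)\,d^3r .
$$

By (14) and (11), $Z_\lambda(\phi)\to0$ almost surely as $\lambda\to\infty$. We now find its limit in distribution in another way.

Introduce the weight $\Omega(\mathbf p)=[p_\perp]^{n'}[p]^{-1/4}\sigma(p)$ and the norm $\|\phi\|=\sup|\hat\phi|/\Omega$. Choose $n'$ so that $\hat\phi/\Omega\to0$ at infinity. The values of $\phi$ then lie in a separable space. If the cutoff $\chi_1$ equals 1 on the support of $\chi$, then $|Z_\lambda(\phi)|\le\|\phi\|Y_\lambda$, where

$$
Y_\lambda=\frac{C}{\sigma(\lambda)}\int\Omega(\mathbf p)\,|\widehat{\chi_1\eta}(\lambda\hat{\mathbf z}-\mathbf p)|\,d^3p .
$$

By (12), $\langle Y_\lambda\rangle$ is bounded in $\lambda$. We may therefore replace $\phi$ by a random field with finitely many values. The resulting error in $Z_\lambda$ is small in probability, uniformly in $\lambda$.

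For each of these values, (5) and (12) give

$$
\hat K(\mathbf p-\lambda\hat{\mathbf z})\,\hat\phi(\mathbf p)/\sigma(\lambda)\to K_\infty\hat\phi(\mathbf p)\quad\text{in }L^2 .
$$

Indeed, convergence is dominated where $|\mathbf p|\le|\mathbf p-\lambda\hat{\mathbf z}|$, and the other region contributes $O(\lambda^{-1/4})$. Thus $Z_\lambda$ is asymptotically the white noise tested against $K_\infty e^{-i\lambda z}\phi$. These test functions tend weakly to zero, so $Z_\lambda$ becomes independent of any fixed event.

It follows that, for the original random $\phi$, $\mathrm{Re}\,Z_\lambda(\phi)$ tends in distribution to $K_\infty\|\phi\|_{L^2}/\sqrt2$ times an independent standard Gaussian variable. Hence $\phi=0$ almost surely. Take for $\chi$ a countable family that agrees on arbitrarily large balls with each monomial. The differential operator $\chi\mapsto\phi$ then vanishes, and so do all $c_\alpha$. ∎

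### 4.3 Higher correlations

We call the vectors $\partial_y^\alpha a_j$ and $\partial_y^\alpha b_j$, taken at one point, *letters*. A polynomial $P$ in the letters is *null* if $\int P\,d\nu=0$ at every point, for almost every $\eta$. By (7), $(a_1,a_2)$ is null.

Regard $A$ and $B$ as formal power series in $\mathbf y$ about that point. A variation $(\delta A,\delta B)$ acts on polynomials as a derivation. The variations that preserve null polynomials form a Lie algebra $\mathfrak g$, with bracket $[X,Y]=Y'X-X'Y$. Define

$$
D=\big(B,\ -\nabla_y^2A+A(\tau+\kappa)+\mathcal N(A)\big),\qquad X_s=(0,As),\qquad Y_t=(At,-Bt^T),
$$

where $s$ and $t$ are real matrix polynomials in $\mathbf y$, and $s$ is symmetric.

By (3), $\partial_zP=DP+X_\eta P$, with $\eta$ replaced by its Taylor series in $\mathbf y$. Let $P$ be null and integrate this identity against $\nu$. By (13) the result has the form (14). Lemma 1 shows that $X_s\in\mathfrak g$ for all traceless $s$, and hence that $D\in\mathfrak g$. Direct calculation gives

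$$
[X_s,D]=Y_s,\qquad[Y_t,X_s]=X_{ts+st^T},\qquad[Y_t,Y_{t'}]=Y_{tt'-t't}. \tag{15}
$$

The first two relations remove the restriction on the trace of $s$. The first and third then give $Y_t\in\mathfrak g$ for all $t$.

The field $D-X_{\tau+\kappa}$ has three parts, with eigenvalues $-2$, $2$ and $4$ under the bracket with $Y_1$. Each part therefore belongs to $\mathfrak g$. Also $[Y_t,(B,0)]=-(B(t+t^T),0)$. Consequently, for every $M\ge0$,

$$
(y_1^MB,\,0),\quad(0,\nabla_y^2A),\quad(0,\mathcal N(A))\ \in\ \mathfrak g . \tag{16}
$$

Consider now null polynomials in the letters of $A$ alone. The linear operators on $A$ whose derivations preserve them form a Lie algebra. It contains right multiplication by every $t(\mathbf y)$. It also contains $\nabla_y^2$, obtained by applying $(B,0)$ and then $(0,\nabla_y^2A)$. Thus it contains $[\nabla_y^2,y_iE_{jl}]=2\partial_iE_{jl}$, where $E_{jl}$ are orbital matrix units.

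For scalar differential operators $p,q$ and distinct $j,l,m$,

$$
[pE_{jm},qE_{ml}]=pq\,E_{jl},\qquad[pE_{jl},qE_{lj}]-[qp\,E_{jl},E_{lj}]=[p,q]E_{jj}.
$$

The first relation generates all off-diagonal differential operators with polynomial coefficients. The second, with $p=\partial_1$, generates the diagonal ones. Among the scalar entries so obtained are

$$
u\mapsto\frac{y^\alpha}{\alpha!}\sum_{|\gamma|\le M}\frac{(-y)^\gamma}{\gamma!}\,\partial^{\beta+\gamma}u=\frac{y^\alpha}{\alpha!}\,\partial^\beta u(0)+O(|y|^{M+1}).
$$

For large $M$ these act on a given polynomial as $u'\cdot\partial/\partial u$, where $u$ and $u'$ are any two letters of $A$. Hence *a null polynomial in the letters of $A$ remains null under every real linear substitution of these letters.*

In a multilinear null polynomial we may also substitute letters of $B$. Take $M$ greater than the orders of the letters of $A$ that are to remain. Put $\partial_1^M\partial^\alpha a_j$ in each place intended for $\partial^\alpha b_j$. Then apply $(y_1^MB,0)$ once for each such place. The result is a nonzero multiple of the desired polynomial.

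In particular, put $b_1$ in one place, and distinct letters of $A$ of positive order in the others. Application of $(0,\mathcal N)$ replaces $b_1$ by $\sum_lT(a_1,a_l,a_l)$. Extract the part quadratic in $a_2$ and polarize it. The chosen argument has now been replaced by $T(u,u',u'')$ with three independent letters, and the polynomial is still null.

Call a *word* any expression formed from letters by repeated use of $T$. Starting from $(a_1,a_2)$, we obtain by induction

$$
\int(m,m')\,d\nu=0\quad\text{for all words }m,m' . \tag{17}
$$

## 5 Effect of the fourth-order terms

It remains to pass from (17) to all $G$-invariant functions. The difficulty is that the scalar products of words need not span an algebra.

Let $W$ be the smallest real subspace of $V$ that contains all $a_j(\mathbf r)$ and is closed under $T$. It is unchanged by translations and by orbital rotations. By ergodicity it is one and the same non-random space in $\pi$ and $\pi^R$. The case $W=0$ is trivial.

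We use the unique continuation theorem [14]: a smooth vector function on $\mathbb R^3$ that locally obeys $|\nabla^2u|\le C|u|$ and has a zero of infinite order vanishes identically. By (3), the letters at the origin determine all derivatives there, and therefore the whole solution.

The words at the origin also span $W$. Indeed, their span is closed under $T$, so the component of $A$ orthogonal to it satisfies the hypotheses of the same theorem and is zero.

### 5.1 Subspaces closed under the triple product

From (2),

$$
T(w,w,w)=\beta_{234}|w|^2w+\beta_{15}(w\cdot w)\bar w,\qquad p(w)\equiv\mathcal T(w,w,w,w)>0\quad(w\ne0). \tag{18}
$$

Since $\beta_{15}\ne0$, a subspace closed under $T$ is closed under $w\mapsto(w\cdot w)\bar w$. If $w\cdot w\equiv0$ on it, its complex span is a null line. Otherwise its complex span is invariant under conjugation.

Thus either the complex span is $\mathbb C^3$, or after a spin rotation every vector of the subspace has the form

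$$
w=w_+e_++w_-e_-,\qquad e_\pm=(1,\pm i,0)/\sqrt2,\qquad w\cdot w=2w_+w_- . \tag{19}
$$

The group $G$ contains independent phase changes of $w_+$ and $w_-$, their exchange, and their simultaneous conjugation.

**Lemma 2.** *(a) The identity and the operators $u\mapsto T(u,w,w')$ and $u\mapsto T(w,u,w')$, with $w,w'\in W$, generate all real linear operators on $W$. (b) An orthogonal map $\varphi$ of $W$ that preserves $T$ is the restriction of an element of $G$.*

*Proof of (a).* The generating set is closed under transposition. By the double commutant theorem it suffices to show that an operator $S$ commuting with it is a scalar. We may treat antisymmetric and symmetric $S$ separately.

Such an $S$ can be moved among the last three arguments of $\mathcal T$. By the symmetries of $\mathcal T$,

$$
\mathcal T(u',Su,w,w')=\mathcal T(Su',u,w,w').
$$

If $S$ is antisymmetric, these two expressions are also opposite. Then $p(Su)=0$, and $S=0$.

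If $S$ is symmetric and not a scalar, its spectral projections split $W$ into two nonzero orthogonal subspaces. Each is closed under $T$, and $T$ vanishes on mixed arguments. Let $u_1,u_2$ maximize $p$ on their unit spheres. Then $T(u_i,u_i,u_i)$ is parallel to $u_i$, and the real plane $\Pi$ spanned by $u_1,u_2$ is closed under $T$. On this plane $p(xu_1+yu_2)=p(u_1)x^4+p(u_2)y^4$, which is not a multiple of $|w|^4$.

Use (19) on $\Pi$ and put $\delta=|w_+|^2-|w_-|^2$. Then

$$
|w\cdot w|^2=|w|^4-\delta^2,\qquad(w\cdot w)\bar w=|w|^2w-\delta\,(w_+e_+-w_-e_-).
$$

Hence $\delta^2$ is not a multiple of $|w|^4$ on $\Pi$. It follows that $\Pi$ is invariant under $w_-\to-w_-$ and lies in neither eigenspace of this map. After a change of phases, $\Pi$ is spanned by $e_+$ and $e_-$.

The vectors $u_1,u_2$ must then be, up to signs, either $e_+,e_-$ or $(1,0,0),(0,i,0)$. By (2), the mixed term $\mathcal T(u_1,u_1,u_2,u_2)$ equals $\beta_{25}$ in the first case and $\beta_2-\beta_1$ in the second. It has to vanish, which contradicts (4).

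*Proof of (b).* The map $\varphi$ preserves $|w\cdot w|$ and commutes with $w\mapsto(w\cdot w)\bar w$.

Suppose first that the complex span of $W$ is $\mathbb C^3$. Then $w\cdot w$ is a quadratic form of rank three on $W$, hence an irreducible polynomial. By unique factorization, $\varphi w\cdot\varphi w$ is a constant phase times $w\cdot w$ or its conjugate. After composition with an element of $G$, the map $\varphi$ preserves $u\cdot w$.

Applying this to $u$ and $(w\cdot w)\bar w$ shows that it also preserves $u\cdot\bar w$. All scalar products of real and imaginary parts are then preserved, so $\varphi$ is given by a real orthogonal spin matrix.

In the remaining case use (19). The forms $|w_+|^2$ and $|w_-|^2$ keep their sum and product, so they are preserved up to exchange. A real linear map into $\mathbb C$ is fixed by its modulus up to a phase and conjugation. Modulo $G$, the only nontrivial possibility is $(w_+,w_-)\to(w_+,\bar w_-)$.

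This map changes the sign of exactly one term of (2), namely

$$
-2(2\beta_1+\beta_3-\beta_{45})\,\mathrm{Im}(u_+\bar w_+)\,\mathrm{Im}(u_-\bar w_-).
$$

By (4), one of the last two factors vanishes identically on $W$. The corresponding component takes its values in a real line, where conjugation is a change of phase. So $\varphi$ again comes from $G$. ∎

### 5.2 Completion of the proof

Fix $\eta$ for which (17) holds, and consider the solutions that generate $W$. Let $\mathcal C$ be the algebra of operator-valued functions of $A$ generated by the operators of Lemma 2(a), with words at the origin in place of $w,w'$. At each solution its values are all the operators on $W$. By (17), $\nu$ annihilates $(m,cm')$ for every $c\in\mathcal C$.

Multiplication by traces is supplied by an identity that goes back to Razmyslov [15]. Let $r=\dim W$ and $n=r^2$, and form the Capelli polynomial

$$
\Gamma(c_1,\dots,c_n)=\sum_{\varpi\in S_n}\mathrm{sgn}(\varpi)\,d_0c_{\varpi(1)}d_1\cdots c_{\varpi(n)}d_n,\qquad c_i,d_i\in\mathcal C .
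$$

It is alternating in $n$ arguments from an $n$-dimensional space. Left multiplication by $c$ has trace $r\,\mathrm{tr}\,c$ on that space. Therefore

$$
\sum_i\Gamma(c_1,\dots,cc_i,\dots,c_n)=r\,(\mathrm{tr}\,c)\,\Gamma(c_1,\dots,c_n). \tag{20}
$$

So $\nu$ annihilates every product of a function $\varrho=(m,\Gamma m')$ with a polynomial in the traces. The traces are bounded. By the Stone–Weierstrass theorem, the polynomial may be replaced by any bounded Borel function of the traces of a countable spanning set of $\mathcal C$.

The functions $\varrho$ have no common zero. At a given solution, take the $c_i$ to be the matrix units, and choose matrix units $d_i$ so that only one permutation survives.

Suppose next that all traces agree at two solutions $A$ and $A'$. For a linear combination $m$ of words, the symmetric operator $u\mapsto T(u,m,m)$ vanishes only if $m=0$, by (18). The trace of its square thus shows that $m(A)=0$ exactly when $m(A')=0$. Hence $m(A)\mapsto m(A')$ defines a linear bijection $\varphi$ of $W$ that preserves $T$.

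This map intertwines the generators of $\mathcal C$ and also their transposes. By Lemma 2(a), $\varphi^T\varphi$ is a positive scalar $\lambda$. The map $\varphi$ then divides $p(w)/|w|^4$ by $\lambda$. The maximum of this ratio on $W$ is unchanged, so $\lambda=1$.

The solutions $\varphi A$ and $A'$ have the same letters and therefore coincide. By Lemma 2(b), $A'\in GA$.

Both $\Psi$ and $\varrho$ are thus constant on the level sets of the traces. A Borel function on a standard Borel space that is constant on the fibers of a Borel map is a Borel function of that map [16]. We may therefore multiply $\varrho$ by $\Psi/\varrho$ on any set, defined through the traces, on which $|\varrho|$ is bounded below. Countably many disjoint sets of this kind cover all the solutions considered. Summing over them gives $\int\Psi\,d\nu=0$, which is (6). ∎

## 6 Long-range order

In an ergodic state the volume averages are not random, and (6) can be applied to functions of them. For the average order parameter $\bar A$ it gives

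$$
\bar AR\in G\bar A . \tag{21}
$$

**Multipoles.** Let $\kappa=0$. Take a tensor that is polynomial in the values of $A$ at finitely many points, is invariant under spin rotations and gauge transformations, and is irreducible of nonzero orbital rank. Separate its parts even and odd under conjugation. By (6), the volume average of each part is invariant under $SO(3)$ up to a sign, so it is zero.

Thus *orbital multipoles of all ranks vanish in every state*. This includes the orbital momentum $e_{kjl}\,\mathrm{Im}\,A^*_{\mu j}A_{\mu l}$. For uniaxial $\kappa$, only axially symmetric components can survive. In particular the transverse orbital momentum vanishes, as in the two-dimensional glass observed in Ref. [17].

**Vanishing global anisotropy.** At $\kappa=0$, Eq. (21) makes the real part of $\bar A^\dagger\bar A$ isotropic and its imaginary part zero. It also makes $\bar A^T\bar A$ invariant up to a phase and conjugation. Since $SO(3)$ is connected and has no nontrivial characters, $\bar A^T\bar A$ is isotropic too. So $\bar A$ is a complex multiple of a real orthogonal matrix. Denote the cone of these Balian–Werthamer (BW) matrices, including zero, by $\mathcal K$.

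By the bounds of Section 2, states with $\kappa\to0$ converge along subsequences, together with their local moments, to states with $\kappa=0$. All the multipoles therefore tend to zero. If the states have equal spin pairing, so that $\hat s_\mu A_{\mu j}\equiv0$ for a real unit vector $\hat{\mathbf s}$, then $\langle A\rangle\to0$, because the only singular matrix in $\mathcal K$ is zero.

In general, decomposition of the limit into ergodic components gives

$$
\langle|A-\langle A\rangle|^2\rangle\ge\mathrm{dist}^2(\langle A\rangle,\mathcal K)-o(1). \tag{22}
$$

For any matrix $M$,

$$
\mathrm{dist}^2(M,\mathcal K)=|M|^2-\tfrac13\max_\alpha\|\mathrm{Re}(e^{i\alpha}M)\|_1^2,
$$

where $\|\cdot\|_1$ is the sum of the singular values.

The family of Ref. [5] that interpolates between the robust and ABM forms is $M_{\mu j}=(1-iv)d_\mu(m_j+in_j)+e_\mu l_j$. The nonzero singular values in question are $\sqrt{1+v^2}$ and $|\cos\alpha|$, so

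$$
\frac{\mathrm{dist}^2(M,\mathcal K)}{|M|^2}=1-\frac{(1+\sqrt{1+v^2})^2}{3(3+2v^2)}\ge\frac59 . \tag{23}
$$

If $\langle A\rangle$ keeps a finite amplitude in this family, its relative mean square fluctuation is at least $5/9$ in the limit. No choice of $v(\kappa)$ keeps the fluctuations small.

**Magnetic field.** A field adds to (1) a term $\sum_j(a_j,ha_j)$, where $h$ is a Hermitian spin matrix whose real part is a nonzero multiple of $H_\mu H_\nu$. Sections 3, 4.1 and 4.2 are unchanged.

In (16), $\nabla_y^2A$ becomes $\nabla_y^2A-hA$. Since $h$ commutes with orbital operators, the substitution rules are the same. Applying this field to a polynomial with $b_1$ in one place shows that words may now contain $h$ as well as $T$. In Section 5 we take $W$ closed under $h$ also. The map $\varphi$ then commutes with $h$.

At $\kappa=0$ it follows that $\bar A\in\mathcal K$ and that the tensor $(\bar a_j,h\bar a_l)$ is isotropic. For a nonzero BW matrix this tensor has rank one. Hence *in isotropic aerogel and in any nonzero magnetic field, $\bar A=0$ in every state.* This also excludes long-range order of the robust distorted B phase proposed in Ref. [18].

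**Amorphous magnets.** Take $V=\mathbb R$, $T(u,w,w')=\beta uww'$ with $\beta>0$, and $G=\{\pm1\}$. Then (1) is the continuum form of the random anisotropy magnet [19]. Lemma 2 is trivial, and the rest of the proof is the same. At $\kappa=0$, Eq. (21) shows that the ground-state magnetization is zero in three dimensions, although the disorder is purely quadratic in the spin.

## 7 Discussion

Three possibilities for the isotropic limit of the A-like phase were listed in Ref. [5]: the Larkin–Imry–Ma state, quasi-long-range order, and long-range order protected by a change of form of the order parameter. Under (4) and (5) the third is excluded, however close the energies of the competing forms may be. More generally, orbital order cannot survive in any correlation function that is invariant under the exact symmetries.

The theorem gives no rate of decay, so it does not decide between the first two possibilities. It permits the breaking of $G$, such as BW order in zero field or spin-nematic order in the orbital glass, but does not prove that either occurs.

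As in Ref. [5], the gradient energy has one constant, and thermal fluctuations and the dipole energy are neglected. Condition (5) is used only in Section 4, where arbitrarily short waves serve to probe the state. The proof therefore gives no estimate of the distance over which order is lost. For robust order parameters, or for the B phase in a weak field, this distance may exceed the size of any sample. Spectra with other short-wave behavior, and the coefficients excluded by (4), are not covered.
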